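\documentclass[10pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Zhat}{\widehat{\bZ}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Gal}{Gal}
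\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\title[Galois descent and hyperdescent]{The fields over which Galois descent implies hyperdescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fields, and more generally the virtually torsion-free profinite groups, over which every sheaf of complexes is a hypersheaf. The known sufficient condition is finite virtual cohomological dimension. The exact condition is that, on a torsion-free open subgroup, no infinite sequence of cohomology classes of positive degree has all its finite cup products non-zero. For an arbitrary profinite group, the same condition decides when the trivial module is compact in the derived category of discrete modules.

Finite dimension turns out not to be necessary. We construct a field of infinite cohomological dimension at every prime over which every \'etale sheaf of complexes of abelian groups is a hypersheaf. We also remove the uniform bound on residue fields from the corresponding theorem for schemes.
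\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A sheaf of complexes on the \'etale site of a field is a presheaf satisfying descent for finite Galois extensions. It is a hypersheaf if it comes from a complex of discrete Galois modules. The difference matters because equivalences of hypersheaves can be tested at the separable closure, while equivalences of sheaves in general cannot. Descent and hyperdescent were compared by Dugger, Hollander and Isaksen \cite{DHI}, and the passage from one to the other is a main step in the study of \'etale $K$-theory by Clausen and Mathew \cite{CM}.

The same notions make sense for the site of finite $G$-sets of a profinite group $G$. Clausen and Mathew \cite[Section 4.1]{CM} proved that sheaves of complexes are hypersheaves when $G$ has finite virtual cohomological dimension. Fuhrmann \cite{Fuh} recently identified sheaves and hypersheaves with two versions of Borel complete $G$-spectra, which therefore agree under this hypothesis. In infinite dimension the examples we know from the literature are negative. They go back to the countable product of groups of order two, for which Morel and Voevodsky \cite{MV} showed that Postnikov towers need not converge; see also Neeman \cite{Nee}. This leaves open whether finite dimension is necessary and, if it is not, what the correct condition is.

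We answer both questions for all fields. Fix a prime $p$. Borrowing a term of Bass \cite{Bass}, we call $G$ \textbf{T-nilpotent} at $p$ if, for every sequence of finite $\bF_p[G]$-modules $M_i$ and classes $x_i\in H^{>0}(G,M_i)$, there is an $n$ with
\[
x_1x_2\cdots x_n=0 \quad\text{in}\quad H^*(G,M_1\otimes\cdots\otimes M_n).
\]
Finite cohomological dimension says that $n$ can be chosen independently of the sequence. Write $D(G)$ for the unbounded derived category of discrete $\bF_p[G]$-modules.

\begin{introthm}\label{thm:A}
For a profinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is T-nilpotent at $p$.
\item $G$ has no element of order $p$, and every sheaf of $\bF_p$-complexes on finite $G$-sets is a hypersheaf.
\item The trivial module $\bF_p$ is compact in $D(G)$.
\end{enumerate}
Consequently, every \'etale sheaf of $\bF_p$-complexes over a field $K$ is a hypersheaf if and only if the absolute Galois group of $K(\sqrt{-1})$ is T-nilpotent at $p$.
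\end{introthm}

This is Theorem \ref{thm:main} and Corollary \ref{cor:virtual} below. The corollary covers every profinite group having an open subgroup with no element of order $p$. We do not obtain a criterion for hyperdescent when elements of order $p$ accumulate at the identity, which never happens in an absolute Galois group. Linear coefficients are essential: for sheaves of spectra, an example of Wieland shows that hyperdescent already fails for $\bZ_p$, see \cite[Section 4.1]{CM}.

The next result, Theorem \ref{thm:field}, shows that our condition is strictly weaker than finite dimension.

\begin{introthm}\label{thm:B}
There is a countable field $K\supseteq\overline{\bQ}$, of infinite virtual cohomological dimension at every prime, over which every \'etale sheaf of complexes of abelian groups is a hypersheaf. For every $p$, the derived category of discrete $\bF_p[\Gal(\overline K/K)]$-modules is compactly generated, has compact unit, and is not left complete.
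\end{introthm}

Such examples exist because T-nilpotence, unlike finite dimension, can be checked one subgroup at a time on a compact family. Let $\Sub(G)$ be the space of closed subgroups of $G$. The following is a case of Proposition \ref{prop:local}.

\begin{introprop}\label{prop:C}
Let $\cC\subseteq\Sub(G)$ be a closed set of T-nilpotent subgroups. If there is an $m$ such that restriction to the members of $\cC$ detects all classes of degree at least $m$, then $G$ is T-nilpotent.
\end{introprop}

For a quasi-compact quasi-separated scheme of finite Krull dimension, the results of \cite[Section 4]{CM} assume a uniform bound on the virtual cohomological dimensions of the residue fields. With coefficients in $\bF_p$, Theorem \ref{thm:scheme} dispenses with the bound.

\begin{introthm}\label{thm:D}
Let $X$ be a quasi-compact quasi-separated scheme of finite Krull dimension. If \'etale sheaves of $\bF_p$-complexes are hypersheaves over each residue field of $X$, then the same is true over $X$.
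\end{introthm}

Several of our tools are well established. The treatment of composites of locally trivial maps is a form of the ghost lemma, see Christensen \cite{Chr}. The use of nilpotence to make descent commute with colimits comes from \cite{MNN} and \cite{CM}. Proposition \ref{prop:C} is analogous to induction over Kropholler's hierarchy \cite{Kro}, which Corob Cook \cite{CC} adapted to profinite groups. Its proof works with germs at points of $\Sub(G)$, as Barnes and Sugrue \cite{BS} do for rational Mackey functors.

\subsection{Organisation}

Section \ref{sec:basics} fixes the categories and introduces a universal family of locally trivial classes. Section \ref{sec:criterion} proves Theorem \ref{thm:A}, and Section \ref{sec:families} treats families of subgroups. Examples, the field of Theorem \ref{thm:B} and the case of schemes are in Section \ref{sec:consequences}.

\section{Sheaves and cohomology classes}\label{sec:basics}

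Throughout, $k=\bF_p$, tensor products are over $k$, subgroups are closed, and modules are discrete. A \textbf{positive class} on $G$ is an element of $H^n(G,M)$ with $n>0$ and $M$ a finite $k[G]$-module. We omit the words ``at $p$'' when the prime is fixed, and we ignore signs in cup products.

\subsection{Basic facts on profinite groups}

Our general reference is Ribes and Zalesskii \cite{RZ}. The space $\Sub(G)$ is the inverse limit of the finite sets $\Sub(G/N)$, for $N$ open and normal in $G$. In particular it is compact, see Gartside and Smith \cite{GS}. For a subgroup $H$ and a finite $k[G]$-module $M$, continuity of cohomology gives
\begin{equation}\label{eq:continuity}
H^n(H,M)=\colim_N H^n(NH,M).
\end{equation}
Taking $H=1$, we see that every positive class vanishes on some open normal subgroup.

\begin{lemma}\label{lem:open}
For a positive class $x$ on $G$, the set of subgroups on which $x$ vanishes is open in $\Sub(G)$.
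\end{lemma}
\begin{proof}
If $x$ vanishes on $H$, then by \eqref{eq:continuity} it vanishes on some $NH$. It then vanishes on every $H'$ with $NH'=NH$, and these form a neighbourhood of $H$.
\end{proof}

Given profinite groups $G_1,G_2,\dots$, we write
\[
\coprod_n G_n=\lim_m\,(G_1\amalg\cdots\amalg G_m).
\]
Here $\amalg$ is the free profinite product, and the transition maps kill the last factor. Each $G_n$ is a retract of this group, and every open subgroup contains almost all the $G_n$. A family of homomorphisms $G_n\to\Gamma$ to a profinite group extends to $\coprod_nG_n$ provided that every open subgroup of $\Gamma$ contains almost all the images.

We need two facts about finite free products, from \cite[Sections 9.1 and 9.2]{RZ}.
\begin{enumerate}
\item[(F1)] For subgroups $H_i\leqslant G_i$, the map $H_1\amalg\cdots\amalg H_m\to G_1\amalg\cdots\amalg G_m$ is injective.
\item[(F2)] For a finite module $M$ and $j\geqslant 2$, restriction is an isomorphism from $H^j(G_1\amalg\cdots\amalg G_m,M)$ to $\bigoplus_i H^j(G_i,M)$.
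\end{enumerate}

\subsection{Sheaves and hypersheaves}

Let $R$ be a commutative ring and $D(R)$ its derived $\infty$-category. A \textbf{sheaf} of $R$-complexes on $G$ is a contravariant functor $F$ from finite continuous $G$-sets to $D(R)$ with two properties. It sends finite disjoint unions to products. For each surjection $S'\to S$ with \v{C}ech nerve $S'_\bullet$, the map $F(S)\to\operatorname{Tot}F(S'_\bullet)$ is an equivalence.

The \textbf{stalk} of $F$ is $\colim_N F(G/N)$, and $F$ is \textbf{acyclic} if its stalk is zero. A \textbf{hypersheaf} is a sheaf that receives no non-zero map from an acyclic sheaf. So all sheaves are hypersheaves exactly when all acyclic sheaves are zero.

\begin{definition}
We say that $G$ \textbf{has hyperdescent over $R$} if every acyclic sheaf of $R$-complexes on $G$ is zero. A field has hyperdescent over $R$ if its absolute Galois group does.
\end{definition}

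Write $\Sh(G)$ for the stable $\infty$-category of sheaves of $k$-complexes. We use the following standard facts, see \cite[Sections 1.3 and 2.1]{SAG} and \cite{Fuh}. The hypersheaves form a full stable subcategory of $\Sh(G)$ equivalent to $D(G)$. Under this identification, the permutation module on a finite $G$-set $S$ satisfies
\[
\map(k[S],F)\simeq F(S)
\]
naturally in $S$, for every sheaf $F$. In particular the modules $k[S]$ generate $\Sh(G)$.

We write $D^b(G)\subseteq D(G)$ for the subcategory of complexes with finite total cohomology. A class in $H^n(G,M)$ is the same as a morphism $k\to M[n]$, and cup product is the tensor product of morphisms.

\subsection{The universal classes}

\begin{construction}\label{con:e}
For an open normal subgroup $N$ of $G$, let $J_N$ be the kernel of the augmentation $k[G/N]\to k$. Put $T_N=J_N[1]$. There is an exact triangle
\[
k[G/N]\longrightarrow k\xrightarrow{\ e_N\ }T_N,
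\]
which defines a positive class $e_N\in H^1(G,J_N)$.
\end{construction}

These classes are universal among those that vanish on $N$, in the following sense.

\begin{lemma}\label{lem:factor}
Let $H$ be a subgroup of $G$, and let $N_1,\dots,N_n$ be open normal subgroups of $G$. Let $f_i\colon X_{i-1}\to X_i$ be morphisms in $D^b(H)$ such that $f_i$ vanishes on $H\cap N_i$. Then $f_n\cdots f_1$ factors through
\[
1\otimes e_{N_1}\otimes\cdots\otimes e_{N_n}\colon X_0\longrightarrow X_0\otimes T_{N_1}\otimes\cdots\otimes T_{N_n},
\]
where the classes $e_{N_i}$ are restricted to $H$.
\end{lemma}
\begin{proof}
As an $H$-set, $G/N_i$ is a finite disjoint union of copies of $H/(H\cap N_i)$. By the adjunction between induction and restriction, the composite
\[
X_{i-1}\otimes k[G/N_i]\longrightarrow X_{i-1}\longrightarrow X_i
\]
is therefore zero. Hence $f_i$ factors through $1\otimes e_{N_i}$. Every morphism $g$ satisfies $(1\otimes e_N)\circ g=(g\otimes 1)\circ(1\otimes e_N)$, so the statement follows by induction on $n$.
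\end{proof}

\begin{proposition}\label{prop:universal}
A profinite group $G$ is T-nilpotent if and only if, for every sequence of open normal subgroups $N_i$, some product $e_{N_1}\cdots e_{N_n}$ is zero. If $G$ is T-nilpotent, then so is every subgroup, and $G$ has no element of order $p$.
\end{proposition}
\begin{proof}
The condition on the $e_{N_i}$ is a special case of T-nilpotence. Assume it, and let $x_1,x_2,\dots$ be positive classes on a subgroup $H$. Choose $N_i$ so that $x_i$ vanishes on $H\cap N_i$. The product $x_1\cdots x_n$ is the composite of the morphisms $1\otimes x_i$. By Lemma \ref{lem:factor} it factors through $e_{N_1}\cdots e_{N_n}$, so it is zero for large $n$. Thus every subgroup of $G$, including $G$, is T-nilpotent.

The cyclic group of order $p$ has a class of degree two that is not nilpotent, so it is not a subgroup of $G$.
\end{proof}

\section{The criterion}\label{sec:criterion}

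We prove Theorem \ref{thm:A} as a cycle of three implications, and then pass to open subgroups and to integer coefficients.

\subsection{From T-nilpotence to hyperdescent}

\begin{lemma}\label{lem:extend}
Let $F\in\Sh(G)$ be acyclic and let $X$ be a shift of a finite module. Every morphism $y\colon X\to F$ factors through $1\otimes e_N\colon X\to X\otimes T_N$ for some open normal subgroup $N$.
\end{lemma}
\begin{proof}
Write $X=M[j]$, and choose an open normal subgroup $N_0$ acting trivially on $M$. For $N\leqslant N_0$, the module $M\otimes k[G/N]$ is a sum of $\dim M$ copies of $k[G/N]$, compatibly with change of $N$. The composite of $y$ with $X\otimes k[G/N_0]\to X$ therefore amounts to finitely many classes in $H^{-j}F(G/N_0)$.

Since $F$ is acyclic, these classes all vanish in $H^{-j}F(G/N)$ for some $N$. So $y$ is zero on $X\otimes k[G/N]$, and it extends over the cofibre $X\otimes T_N$.
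\end{proof}

\begin{proposition}\label{prop:first}
If $G$ is T-nilpotent, then $G$ has hyperdescent over $k$.
\end{proposition}
\begin{proof}
Let $F$ be acyclic and let $y\colon X=k[S][j]\to F$ be a morphism. Each $X\otimes T_{N_1}\otimes\cdots\otimes T_{N_n}$ is again a shift of a finite module, so Lemma \ref{lem:extend} can be applied repeatedly. We obtain a sequence $N_1,N_2,\dots$ such that $y$ factors through $1\otimes e_{N_1}\otimes\cdots\otimes e_{N_n}$ for every $n$. One of these morphisms is zero, so $y=0$. Hence $F(S)=0$ for all $S$.
\end{proof}

\subsection{From hyperdescent to compactness}

We use a theorem of Carlson \cite{Car}. For a finite group $Q$, there is a finite $k[Q]$-module $V$ such that $k\oplus V$ has a finite filtration whose quotients are induced from elementary abelian $p$-subgroups.

\begin{lemma}\label{lem:nilpotent}
If $G$ has no element of order $p$, then each class $e_N$ is nilpotent.
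\end{lemma}
\begin{proof}
For an open normal subgroup $N'\leqslant N$, consider the closed set $\{g\in G\setminus N\mid g^p\in N'\}$. These sets have empty intersection, so one of them is empty. For this $N'$, every elementary abelian $p$-subgroup of $G/N'$ lies in $N/N'$. By Carlson's theorem, $k$ is a summand of a finite $k[G]$-module $X$ with a filtration, of length $d$ say, whose quotients are induced from $N$.

We show by induction on $d$ that $1_X\otimes e_N^{\otimes d}=0$. If $W$ is induced from $N$, then $W\otimes k[G/N]\to W$ is a split surjection, so $1_W\otimes e_N=0$. This is the case $d=1$.

In general let $q\colon X\to W$ be the top quotient. By induction $1_X\otimes e_N^{\otimes(d-1)}$ vanishes on the kernel of $q$, so it equals $gq$ for some $g\colon W\to X\otimes T_N^{\otimes(d-1)}$. Then
\[
1_X\otimes e_N^{\otimes d}=(1\otimes e_N)\circ g\circ q=(g\otimes 1)\circ(1_W\otimes e_N)\circ q=0.
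\]
Passing to the summand $k$ gives $e_N^d=0$.
\end{proof}

\begin{lemma}\label{lem:exact}
Suppose that $G$ has no element of order $p$. For every exact functor $\Phi\colon D^b(G)^{\mathrm{op}}\to D(k)$, the presheaf $S\mapsto\Phi(k[S])$ is a sheaf.
\end{lemma}
\begin{proof}
The condition on disjoint unions is clear. Let $S'\to S$ be a surjection, and let $C$ be the normalised chain complex of $k[S'_\bullet]$. It is a resolution of $k[S]$. The $m$-skeleton of $k[S'_\bullet]$ realises to the brutal truncation $C_{\leqslant m}$, see \cite[Section 1.2.4]{HA}. Hence
\[
\operatorname{Tot}\Phi(k[S'_\bullet])\simeq\lim_m\Phi(C_{\leqslant m}).
\]
Let $Z_m$ be the module of $m$-cycles of the augmented complex. The cofibre of $C_{\leqslant m}\to k[S]$ is $Z_m[m+1]$, so we must show that $\lim_m\Phi(Z_m[m+1])=0$.

The transition map $Z_m[m+1]\to Z_{m+1}[m+2]$ classifies the extension
\[
0\longrightarrow Z_{m+1}\longrightarrow C_{m+1}\longrightarrow Z_m\longrightarrow 0.
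\]
Choose an open normal subgroup $N$ acting trivially on $S'$. It acts trivially on every $C_m$, so all these extensions split over $N$. By Lemma \ref{lem:nilpotent} there is a $d$ with $e_N^d=0$. By Lemma \ref{lem:factor}, any $d$ consecutive transition maps compose to zero. The tower is therefore pro-zero and its limit vanishes.
\end{proof}

\begin{proposition}\label{prop:second}
If $G$ has no element of order $p$, then each $k[S]$ is compact in $\Sh(G)$.
\end{proposition}
\begin{proof}
Given sheaves $F_i$, apply Lemma \ref{lem:exact} to $\Phi(X)=\bigoplus_i\map(X,F_i)$. It shows that the objectwise sum of the $F_i$ is a sheaf, and so is their sum in $\Sh(G)$. Thus evaluation at $S$ preserves sums.
\end{proof}

\subsection{The equivalence}

\begin{theorem}\label{thm:main}
For a profinite group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ is T-nilpotent.
\item $G$ has no element of order $p$ and has hyperdescent over $k$.
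\item $k$ is compact in $D(G)$.
\end{enumerate}
When they hold, $D(G)$ is compactly generated by the modules $k[S]$.
\end{theorem}
\begin{proof}
Propositions \ref{prop:universal} and \ref{prop:first} show that (1) implies (2). If (2) holds, then $D(G)=\Sh(G)$, and Proposition \ref{prop:second} gives both (3) and the last statement.

Assume (3), and let $x_i\in H^{n_i}(G,M_i)$ be positive classes. Put
\[
Y_m=(M_1\otimes\cdots\otimes M_m)[n_1+\cdots+n_m],
\]
with $Y_0=k$ and transition maps $1\otimes x_m\colon Y_{m-1}\to Y_m$. The cohomology of $Y_m$ lies in degree at most $-m$, so the homotopy colimit of the $Y_m$ is zero in $D(G)$. By compactness, $\colim_m\Hom(k,Y_m)=0$. The image of the identity of $k$ in $\Hom(k,Y_m)$ is $x_1\cdots x_m$, so this product vanishes for some $m$.
\end{proof}

\begin{lemma}\label{lem:opensub}
Let $G_0$ be an open subgroup of $G$. Then $G$ has hyperdescent over $R$ if and only if $G_0$ does.
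\end{lemma}
\begin{proof}
Suppose that $G_0$ has hyperdescent and that $F$ is an acyclic sheaf on $G$. The sheaf $S\mapsto F(G\times_{G_0}S)$ on $G_0$ is acyclic, hence zero. So $F$ vanishes on every finite $G$-set that maps to $G/G_0$. Descent along $S\times G/G_0\to S$ gives $F(S)=0$ for all $S$.

Conversely, suppose that $G$ has hyperdescent and that $F_0$ is an acyclic sheaf on $G_0$. Evaluating $F_0$ on the underlying $G_0$-sets of finite $G$-sets defines a sheaf on $G$. Its stalk is a finite product of copies of the stalk of $F_0$, so this sheaf is zero. Every finite $G_0$-set is a summand of the restriction of a finite $G$-set, and hence $F_0=0$.
\end{proof}

\begin{corollary}\label{cor:virtual}
Let $G_0$ be an open subgroup of $G$ with no element of order $p$. Then $G$ has hyperdescent over $\bF_p$ if and only if $G_0$ is T-nilpotent at $p$. In particular, a field $K$ has hyperdescent over $\bF_p$ if and only if the absolute Galois group of $K(\sqrt{-1})$ is T-nilpotent at $p$.
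\end{corollary}
\begin{proof}
Combine Theorem \ref{thm:main} and Lemma \ref{lem:opensub}. The absolute Galois group of $K(\sqrt{-1})$ is torsion-free by the Artin--Schreier theorem.
\end{proof}

The case of integer coefficients reduces to this one.

\begin{lemma}\label{lem:integral}
A profinite group has hyperdescent over $\bZ$ if and only if it has hyperdescent over $\bF_p$ for every prime $p$.
\end{lemma}
\begin{proof}
An acyclic sheaf of $\bF_p$-complexes is also an acyclic sheaf of $\bZ$-complexes, which gives one direction.

For the other, let $F$ be an acyclic sheaf of $\bZ$-complexes. The cofibre of $p$ on $F$ is an acyclic sheaf of $\bF_p$-complexes, so it is zero for every $p$. Hence $F$ has rational cohomology. For open subgroups $N\trianglelefteq U$, descent then identifies $H^*F(G/U)$ with the $U/N$-invariants of $H^*F(G/N)$. So $H^*F(G/U)$ injects into the cohomology of the stalk, which is zero.
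\end{proof}

\section{Families of subgroups}\label{sec:families}

The next proposition is our source of T-nilpotent groups of infinite dimension. It places no uniformity assumption on the members of $\cC$.

\begin{proposition}\label{prop:local}
Let $\cC$ be a closed subset of $\Sub(G)$ consisting of T-nilpotent groups. Suppose that, for every sequence of positive classes $y_i$ on $G$ that vanish on all members of $\cC$, some product $y_1\cdots y_n$ is zero. Then $G$ is T-nilpotent.
\end{proposition}
\begin{proof}
Let $x_1,x_2,\dots$ be positive classes on $G$. By Lemma \ref{lem:open}, the sets
\[
O_n=\{H\in\Sub(G)\mid x_1\cdots x_n\text{ vanishes on }H\}
\]
are open. They increase with $n$, and they cover $\cC$ because its members are T-nilpotent. By compactness, some $y_1=x_1\cdots x_{n_1}$ vanishes on every member of $\cC$.

The same argument, applied to the sequence starting at $x_{n_1+1}$, gives a class $y_2=x_{n_1+1}\cdots x_{n_2}$ that vanishes on every member of $\cC$. We continue in this way. By hypothesis, some product $y_1\cdots y_r=x_1\cdots x_{n_r}$ is zero.
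\end{proof}

In the situation of Proposition \ref{prop:C} we have $y_1\cdots y_m=0$, so that result follows.

\begin{corollary}\label{cor:closure}
The class of T-nilpotent groups is closed under extensions and under countable free products $\coprod_nG_n$.
\end{corollary}
\begin{proof}
Suppose that $H\trianglelefteq G$ and $G/H$ are T-nilpotent, and take $\cC=\{H\}$. If positive classes $y_i$ vanish on $H$, then by \eqref{eq:continuity} they vanish on open normal subgroups $N_i\geqslant H$. By Lemma \ref{lem:factor}, the product $y_1\cdots y_n$ factors through $e_{N_1}\cdots e_{N_n}$. The classes $e_{N_i}$ are inflated from $G/H$, so their product is eventually zero. Proposition \ref{prop:local} applies.

Now let $G=\coprod_nG_n$ with each $G_n$ T-nilpotent. The subgroups $G_n$ converge to the trivial subgroup, so $\cC=\{1,G_1,G_2,\dots\}$ is closed in $\Sub(G)$. Let $x$ be a class of degree at least two that vanishes on every $G_n$. It is inflated from a class on some $G_1\amalg\cdots\amalg G_m$. That class vanishes on $G_1,\dots,G_m$, so it is zero by (F2). Hence Proposition \ref{prop:C} applies.
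\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Examples}

\begin{example}
If $\cd_pG=d$ is finite, any product of $d+1$ positive classes is zero. So Corollary \ref{cor:virtual} recovers hyperdescent over $\bF_p$ for groups of finite virtual cohomological dimension.

On the other hand, the coordinate characters of $\prod_n\bZ_p$ have non-zero cup products of every length. By Proposition \ref{prop:universal} and Corollary \ref{cor:virtual}, a group with no element of order $p$ that contains $\prod_n\bZ_p$ does not have hyperdescent over $\bF_p$. Likewise $\bC(t_1,t_2,\dots)$ fails to have hyperdescent over every $\bF_p$, since the symbols $(t_1)\cdots(t_n)$ are non-zero.
\end{example}

\begin{example}\label{ex:free}
Let $G=\coprod_n\Zhat^n$. Each factor has finite cohomological dimension, so $G$ is T-nilpotent at every prime by Corollary \ref{cor:closure}. Every open subgroup of $G$ contains a copy of $\Zhat^n$ for every $n$. Hence $G$ has infinite virtual cohomological dimension at every prime.
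\end{example}

This example is the first step of a transfinite hierarchy.

\begin{example}
The finite sequences of positive classes on $G$ with non-zero product form a tree. The group $G$ is T-nilpotent exactly when this tree is well-founded, and we then write $\rho(G)$ for its ordinal rank.

For countable ordinals define $G_0=1$, $G_{\alpha+1}=\Zhat\times G_\alpha$, and $G_\lambda=\coprod_{\alpha<\lambda}G_\alpha$ at limits. These groups are second countable, and they are T-nilpotent by Corollary \ref{cor:closure}.

By the K\"unneth formula, multiplication by a generator of $H^1(\Zhat,k)$ is injective on classes inflated from $G_\alpha$. So $\rho(G_{\alpha+1})>\rho(G_\alpha)$. For $\alpha<\lambda$, the group $G_\alpha$ is a retract of $G_\lambda$, so $\rho(G_\lambda)\geqslant\rho(G_\alpha)$. It follows that $\rho(G_\alpha)\geqslant\alpha$. Thus no countable ordinal bounds the ranks of second countable groups with hyperdescent.
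\end{example}

Although hyperdescent holds for these groups, Postnikov towers do not converge.

\begin{proposition}\label{prop:notleft}
If $G$ is T-nilpotent and $\cd_pG$ is infinite, then $D(G)$ is not left complete.
\end{proposition}
\begin{proof}
Choose finite modules $M_n$ with $H^n(G,M_n)\neq0$ for all $n\geqslant 1$, and let $Y=\bigoplus_nM_n[n]$. The limit of the truncations $\tau^{\geqslant -m}Y$ is the derived product $\prod_nM_n[n]$. Since $k$ is compact, applying $\Hom(k,-)$ to the map from $Y$ to this limit gives the inclusion
\[
\bigoplus_nH^n(G,M_n)\longrightarrow\prod_nH^n(G,M_n),
\]
which is not surjective.
\end{proof}

\subsection{A field of infinite dimension with hyperdescent}

Free products of absolute Galois groups have been realised over fields by Mel'nikov \cite{Mel} and Koenigsmann \cite{Koe}. We give a direct argument for the infinite product that we need.

\begin{proposition}\label{prop:realise}
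The group $G=\coprod_n\Zhat^n$ is the absolute Galois group of a countable field containing $\overline{\bQ}$.
\end{proposition}
\begin{proof}
Write $A_n=\Zhat^n\leqslant G$. Let $\Omega$ be the disjoint union of the countably many finite quotients $G/N$, and let $E=\overline{\bQ}(x_\omega\mid\omega\in\Omega)$. The group $G$ acts faithfully on $E$ with open stabilisers. So $E$ is Galois over $E^G$ with group $G$, see Waterhouse \cite{Wat}. Put $\Gamma=\Gal(\overline E/E^G)$ and let $\pi\colon\Gamma\to G$ be restriction. Since $E$ is countable, $\Gamma$ is second countable.

We first lift each $A_n$ to $\Gamma$. Identify $A_n$ with the absolute Galois group of $L=\bC((t_1))\cdots((t_n))$. We construct an $A_n$-equivariant embedding $E\to\overline L$ over $\overline\bQ$, treating the $A_n$-orbits in $\Omega$ one at a time.

For an orbit $A_n/B$, choose a basis $b_1,\dots,b_r$ of $\overline L^B$ over $L$. Let $L_0$ be the countable field generated over $\overline\bQ$ by the conjugates of the $b_i$ and the elements assigned to earlier orbits. Choose $c_1,\dots,c_r\in\bC$ algebraically independent over $L_0$, and assign
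\[
\sum_ic_i\,a(b_i)
\]
to the variable indexed by $aB$. The matrix $(a(b_i))$ is invertible and has entries in $L_0$, so these $r$ elements are algebraically independent over $L_0$. This defines the embedding.

Extend it to $\overline E$. The image of $\overline E$ is the algebraic closure of the image of $E$ in $\overline L$, so it is stable under $A_n$. We obtain a continuous homomorphism $\sigma_n\colon A_n\to\Gamma$ such that $\pi\sigma_n$ is the inclusion of $A_n$.

Now let $\Gamma_1\geqslant\Gamma_2\geqslant\cdots$ be a base of open subgroups of $\Gamma$, and choose integers $m_n\geqslant1$ with $\sigma_n(m_nA_n)\leqslant\Gamma_n$. The homomorphisms $a\mapsto\sigma_n(m_na)$ extend to a homomorphism $\sigma\colon G\to\Gamma$. The composite $\pi\sigma$ is multiplication by $m_n$ on each $A_n$. By (F1) it is an inverse limit of injective maps, so $\sigma$ is injective. The fixed field of $\sigma(G)$ in $\overline E$ is the required field.
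\end{proof}

\begin{theorem}\label{thm:field}
Let $K$ be the field of Proposition \ref{prop:realise} and $G$ its absolute Galois group. Then $K$ has infinite virtual cohomological dimension at every prime and has hyperdescent over $\bZ$. For every $p$, the category $D(G)$ is compactly generated, has compact unit, and is not left complete.
\end{theorem}
\begin{proof}
By Example \ref{ex:free}, the group $G$ is T-nilpotent and of infinite virtual cohomological dimension at every prime. Apply Theorem \ref{thm:main}, Lemma \ref{lem:integral} and Proposition \ref{prop:notleft}.
\end{proof}

\subsection{From fields to schemes}

For a quasi-compact quasi-separated scheme $X$, we use the site of finitely presented \'etale $X$-schemes. An \'etale sheaf is acyclic if its stalks at all geometric points vanish. We need two known results.

The first is due to Clausen and Mathew \cite[Section 3]{CM}. If $X$ has finite Krull dimension, a Nisnevich sheaf of complexes on $X$ is zero provided that, for every point $y$ of every \'etale $X$-scheme, its colimit over the Nisnevich neighbourhoods of $y$ is zero.

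The second is from \cite[Expos\'es VII and VIII]{SGA4}. If $J$ is a locally constant finite sheaf near $y$, then
\begin{equation}\label{eq:hensel}
\colim_VH^n_{\text{\'et}}(V,J)\cong H^n(\kappa(y),J),
\end{equation}
where $V$ runs over the Nisnevich neighbourhoods of $y$.

\begin{theorem}\label{thm:scheme}
Let $X$ be a quasi-compact quasi-separated scheme of finite Krull dimension, all of whose residue fields have hyperdescent over $\bF_p$. Then every acyclic \'etale sheaf of $\bF_p$-complexes on $X$ is zero.
\end{theorem}
\begin{proof}
Let $F$ be such a sheaf. By descent it is enough to show that $F$ vanishes over the \'etale cover
\[
X'=X[\tfrac12,\sqrt{-1}]\sqcup X[\tfrac13,\zeta_3].
\]
Let $y$ be a point of an \'etale $X'$-scheme $V$, and let $G$ be the absolute Galois group of $\kappa(y)$. The field $\kappa(y)$ is not formally real, so $G$ is torsion-free. It is also an open subgroup of the absolute Galois group of a residue field of $X$. By Corollary \ref{cor:virtual}, $G$ is T-nilpotent.

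Take a class in $H^jF(V)$, viewed as a morphism $s\colon k[-j]\to F|_V$. By the result of Clausen and Mathew, it suffices to show that $s$ vanishes on a Nisnevich neighbourhood of $y$.

Each open normal subgroup $N$ of $G$ determines a $G/N$-torsor over the henselisation of $V$ at $y$. After shrinking $V$ to a Nisnevich neighbourhood, this comes from a torsor $W_N\to V$. Finite $k[G/N]$-modules then give locally constant sheaves on $V$, and the triangle of Construction \ref{con:e} gives a triangle on $V$. The limit of the $W_N$, over all $N$ and all such neighbourhoods, is the strict henselisation.

Let $Y$ be a shift of a locally constant sheaf obtained in this way, and let $u\colon Y\to F|_V$ be a morphism. Over some $W_N$ the sheaf $Y$ is constant, and $u$ amounts to finitely many cohomology classes of $F$. Since $F$ is acyclic, these vanish after shrinking $N$ and $V$. So, over a smaller neighbourhood, $u$ factors through $Y\otimes T_N$.

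Starting from $s$ and repeating, we obtain subgroups $N_i$ and neighbourhoods $V_n$ such that $s|_{V_n}$ factors through a shift of
\[
e_{N_1}\cdots e_{N_n}\in H^n_{\text{\'et}}(V_n,J_{N_1}\otimes\cdots\otimes J_{N_n}).
\]
For some $n$ this class restricts to zero over $\kappa(y)$, because $G$ is T-nilpotent. By \eqref{eq:hensel} it vanishes on a Nisnevich neighbourhood of $y$, and so does $s$.
\end{proof}

\end{document}
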